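\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathrm K}
\newcommand{\G}{\mathrm G}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\F}{\mathsf F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{lm}{Lemma}[section]
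\newtheorem{prob}{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\begin{document}

\title[Uniform bounded generation of Steinberg groups]{Uniform bounded generation of Steinberg groups\\ over Dedekind rings of arithmetic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Dedekind ring of arithmetic type and $\Phi$ a reduced irreducible
root system of rank $\ge3$. We prove that, unless $\Phi$ is symplectic, every
element of the Steinberg group $\St(\Phi,R)$ is a product of at most $N|\Phi|$
elementary generators, where $N$ is an absolute constant. The same holds for
$\Phi=\A_2$ when $R^*$ is infinite. For $l\ge3$, the group $\St(\C_l,R)$ is
boundedly elementarily generated if and only if the fraction field of $R$ has
no real places.

The uniform bound comes from a description of $\K_2(R)$: each of its elements
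is a product of three powers of Steinberg symbols, and these powers have
bounded length.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a Dedekind ring of arithmetic type, that is, a ring of $S$-integers
in a global field $F$, and let $\Phi$ be a reduced irreducible root system. We
study the Steinberg group $\St(\Phi,R)$ with its elementary generators
$x_\alpha(r)$, $\alpha\in\Phi$, $r\in R$. The {\it length\/} of an element is
the least number of generators needed to write it, and the {\it width\/} of the
group is the supremum of the lengths. A group of finite width is called
{\bf boundedly elementarily generated}.

Two earlier results form our starting point.

\smallskip
$\bullet$ Kunyavski\u\i, Plotkin and Vavilov \cite{KPV}, completing the work of
many authors, proved that the width of the simply connected Chevalley group
$\G(\Phi,R)$ of rank $\ge2$ is bounded in terms of $\Phi$ alone.

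\smallskip
$\bullet$ Kunyavski\u\i, Lavrenov, Plotkin and Vavilov \cite[Theorem~B]{KLPV}
proved that $\St(\Phi,R)$ has finite width when $\Phi$ is simply laced of rank
$\ge3$, and when $\Phi=\A_2$ and $R^*$ is infinite. For the other root systems
they treated the rings $\mathbb F_q[t]$ and $\mathbb F_q[t,t^{-1}]$.

\smallskip
The proof in \cite{KLPV} uses the finiteness of $\K_2(R)$, so the resulting
bound depends on this group. In \cite[\S7]{KLPV} it is asked whether there is a
bound independent of $R$, and what happens for multiply laced systems. Our main
result gives such a bound for all non-symplectic systems of rank $\ge3$. Below,
$U^\pm$ is the subgroup of $\St(\Phi,R)$ generated by all $x_\alpha(r)$ with
$\alpha\in\Phi^\pm$.

\begin{maintheorem}\label{A}
There is an absolute constant $N$ with the following property. Let $R$ be a
Dedekind ring of arithmetic type. Assume that $\Phi$ is a reduced irreducible
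root system of rank $\ge3$ not of type $\C_l$, or that $\Phi=\A_2$ and $R^*$ is
infinite. Then
$$\St(\Phi,R)=(U^+U^-)^N .$$
In particular, the width of $\St(\Phi,R)$ is at most $N|\Phi|$.
\end{maintheorem}

The order of growth in $\Phi$ is optimal: counting elements in the quotients
$\G(\Phi,\mathbb F_q)$ with $q\to\infty$ shows that the width exceeds $|\Phi|$.
In the symplectic case the answer depends on the field.

\begin{maintheorem}\label{B}
Let $R$ be a Dedekind ring of arithmetic type with fraction field $F$, and let
$l\ge3$. Then $\St(\C_l,R)$ is boundedly elementarily generated if and only if
$F$ has no real places. If $F$ has a real place, $\St(\C_2,R)$ has infinite
width as well.
\end{maintheorem}

Thus bounded elementary generation is now decided for every Steinberg group of
rank $\ge3$ over these rings. Theorem~\ref{B} shows that the answer to
\cite[Problem~3]{KLPV} is negative in general. Theorem~\ref{A} and
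Lemma~\ref{finite} below settle \cite[Problem~2]{KLPV} in rank $\ge3$, with no
assumption on units. The bound obtained in Theorem~\ref{B} does depend on $R$.

The uniformity in Theorem~\ref{A} is deduced from the following statement,
where $\K_2(R)$ is regarded as a subgroup of $\K_2(F)$.

\begin{maintheorem}\label{C}
Let $R$ be a Dedekind ring of arithmetic type.

{\rm 1)} Every element of $\K_2(R)$ is a product of three elements of the form
$\{a,b\}^m$, where $a,b\in R$ are non-zero and comaximal, $m\ge1$, and
$$a^m\equiv1\pmod b,\qquad b^m\equiv1\pmod a .$$

{\rm 2)} Every element of $\K_2(R)$ is the image of an element of
$\K_2(\A_2,R)$ of length at most $C$, where $C$ is an absolute constant.
\end{maintheorem}

The proofs have the following ingredients and antecedents.

\smallskip
$\bullet$ Lenstra \cite{Len} proved that every element of $\K_2(F)$ is a single
symbol. The entries of that symbol are not controlled well enough to produce a
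short word over $R$. We refine the first half of his argument, which in turn
follows Chase and Waterhouse \cite{CW}: the entries become squarefree and
comaximal, at the price of an exponent. As in \cite{Len}, the wild kernel is
handled by means of Tate's results \cite{Tate}. Generation of $\K_2(R)$ by
Dennis--Stein symbols was studied by Mulders \cite{Mul}; it fails in general,
see Hutchinson \cite{Hut}.

\smallskip
$\bullet$ The exponent costs nothing: under the above congruences the length of
$\{a,b\}^m$ is bounded independently of $m$, over any domain. Here we start from
the Cayley--Hamilton trick of Carter and Keller \cite{CK}. Bounds are extracted
by passing to infinite products of rings, in the manner of van der Kallen
\cite{Ka82} and of Carter, Keller and Paige (see \cite{Mor}).

\smallskip
$\bullet$ Tavgen's rank reduction \cite{Tav} works in Steinberg groups modulo a
central subgroup. For multiply laced systems one has to control the part of
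$\K_2$ that comes from short roots. We do this by two comparison theorems, for
$\B_3$ and for $\F_4$.

\smallskip
$\bullet$ The obstruction in Theorem~\ref{B} is the classical boundedness of the
Maslov cocycle, see Barge and Ghys \cite{BG}. Its positive part follows from
known vanishing theorems for the cohomology of $S$-arithmetic groups.

\smallskip
Notation and quoted results are in \S1. Powers of symbols are studied in \S2,
and Theorem~\ref{C} is proved in \S3. The comparison theorems occupy \S4.
Theorems~\ref{A} and~\ref{B} are proved in \S5 and \S6, and \S7 lists what
remains open.

\section{Notation and preliminaries}

\subsection{Chevalley groups and Steinberg groups}
All rings are commutative with $1$. Let $\Phi$ be a reduced irreducible root
system of rank $\ge2$, with simple roots $\Pi$ and Weyl group $W$. The group
$\St(\Phi,R)$ is given by the generators $x_\alpha(r)$, subject to additivity in
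$r$ and the Chevalley commutator formula. Its projection to $\G(\Phi,R)$ is
written $g\mapsto\bar g$ and has kernel $\K_2(\Phi,R)$.

Put $X_\alpha=x_\alpha(R)$. For $\Sigma\subseteq\Phi$ let $H(\Sigma)$ be the
subgroup generated by the $X_\gamma$, $\gamma\in\Sigma$. If $\Sigma$ is closed
and lies in an open half-space, then $H(\Sigma)$ is the product of these
$X_\gamma$ in any prescribed order, and it maps injectively to $\G(\Phi,R)$.
For a closed subsystem $\Delta$ put
$$Z(\Delta)=H(\Delta)\cap\K_2(\Phi,R).$$
Call $\Delta$ {\it standard\/} if it is spanned by a subset of $\Pi$. For
standard irreducible $\Delta$ of rank $\ge 2$, for their $W$-conjugates, and for
$\D_3\subset\B_3$, the map $\G(\Delta,R)\to\G(\Phi,R)$ is injective. In these
cases $Z(\Delta)$ is therefore the image of $\K_2(\Delta,R)$.

The next theorem, the result of a series of papers, was completed by Lavrenov,
Sinchuk and Voronetsky \cite{LSV}.

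\begin{lm}\label{central}
If $\Phi$ has rank $\ge3$, then $\K_2(\Phi,R)$ is central in $\St(\Phi,R)$.
\end{lm}

In particular, in rank $\ge3$ we have $Z(w\Delta)=Z(\Delta)$ for all $w\in W$.

\subsection{Stable linear $\K_2$}
In type $\A$ we write $x_{ij}(r)$ for the generators, and $\St(R)$, $\K_2(R)$
for the stable groups. For units $u,v$ put
\begin{gather*}
w(u)=x_{12}(u)x_{21}(-u^{-1})x_{12}(u),\qquad h(u)=w(u)w(-1),\\
\{u,v\}=h(uv)h(u)^{-1}h(v)^{-1}.
\end{gather*}
The standard identities for these elements \cite[\S9]{Mil} are used freely.

A ring has {\it stable rank $\le2$\/} if for each unimodular row $(a,b,c)$ some
row $(a+xc,b+yc)$ is unimodular. This holds for Dedekind domains and is
inherited by arbitrary direct products. The following is a case of the
Suslin--Tulenbaev theorem \cite{ST}.

\begin{lm}\label{stab}
If $R$ has stable rank $\le2$, then $\K_2(\A_2,R)\to\K_2(R)$ is surjective and
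$\K_2(\A_3,R)\to\K_2(R)$ is bijective.
\end{lm}

\subsection{Arithmetic case}
Let $F$ be a global field and $S$ a finite non-empty set of places containing
the archimedean ones. The corresponding Dedekind ring of arithmetic type $R$
consists of the elements of $F$ integral outside $S$. For a finite place $v$ we
denote by $O_v\subset F_v$ the valuation ring of the completion and by $k_v$ its
residue field.

\begin{lm}\label{known}
Let $R$ be a Dedekind ring of arithmetic type.

{\rm 1) \cite[Theorem~A]{KPV}} If $\Phi$ has rank $\ge2$, every element of
$\G(\Phi,R)$ is a product of at most $L(\Phi)$ elementary root unipotents, where
$L(\Phi)$ does not depend on $R$.

{\rm 2) \cite[V.6.8]{W}} The map $\K_2(R)\to\K_2(F)$ is injective. Its image is
the common kernel of the tame symbols at the places $v\notin S$.

{\rm 3) \cite[Theorem~1]{Ka81}} If $R^*$ is infinite, then
$\K_2(\A_2,R)\to\K_2(R)$ is bijective.
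\end{lm}

\section{Powers of Steinberg symbols}

No arithmetic is used in this section. We work over the ring
$$\Lambda=\ZZ[a,b,c,d]/(ad-bc-1).$$
For each $m\ge1$ the rows $(a^m,b)$ and $(b^m,a)$ are unimodular. Choose
$P_m,Q_m\in\SL(2,\Lambda)$ having them as their respective first rows.

\subsection{A bounded identity for Mennicke symbols}
For a unimodular row $(x,y)$ over a ring $B$, let $[x,y]\in\mathrm{SK}_1(B)$ be
the class of any matrix in $\SL(2,B)$ with this first row. Recall
\cite[III.1.10]{W} that
$$[x,y]=[y,x],\qquad[x+ty,y]=[x,y],\qquad[x,yy']=[x,y][x,y'],$$
and that $[x,y]=1$ if $y$ is a unit.

\begin{lm}\label{menn}
There are $n_1$ and $C_1$ such that, for every $m\ge1$, the matrix
$P_mQ_m^{-1}$ is a product of at most $C_1$ elementary matrices in
$\SL(n_1,\Lambda)$.
\end{lm}

\begin{proof}
Let $B=\prod_{m\ge1}\Lambda$, with $\Lambda$ embedded diagonally. For an element
or a matrix $x$ over $\Lambda$ write $x^\bullet=(x^m)_{m\ge1}$. It suffices to
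prove that
\begin{equation}\label{recip}
[a^\bullet,b]=[b^\bullet,a]\quad\text{in }\mathrm{SK}_1(B).
\end{equation}
Indeed, $(P_mQ_m^{-1})_m$ is then a finite product of elementary matrices over
$B$, and we can project this product to each factor.

For $g=\smat rstu\in\SL(2,\Lambda)$ let $\theta(g)$ be the class of $g^\bullet$
in $\mathrm{SK}_1(B)$. By the Cayley--Hamilton theorem
$g^\bullet=f\cdot1+h\cdot g$, where $f,h\in B$ depend only on the trace $\tau$
of $g$. Since $g$ is triangular modulo $s$, we have
$f+hr\equiv r^\bullet\pmod{sB}$. Hence
$$\theta(g)=[f+hr,hs]=[f+hr,h]\,[f+hr,s]=[f,h]\,[r^\bullet,s].$$

Apply this to $g_0=\smat\tau1{-1}0$, which has the same trace. We get
$[f,h]=\theta(g_0)$. The matrix $J=\smat0110$ conjugates $g_0$ to its inverse,
so $g_0^{2k}$ is the commutator of $g_0^k$ and $J$. Also, $g_0$ is a product of
four elementary matrices. Therefore $g_0^\bullet$ is a commutator in
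$\mathrm{GL}(2,B)$ times four elementary matrices, and $[f,h]=1$.

Thus $\theta(g)=[r^\bullet,s]$. The transpose of $g$ is conjugate to $g^{-1}$,
so also $\theta(g)=[r^\bullet,t]^{-1}$. By the first formula, $\theta(g)$ is
unchanged when $g$ is multiplied on the right by a lower elementary matrix. By
the second, the same is true for an upper one. Three such multiplications take
$\smat abcd$ to a matrix with first row $(b,-a)$. Hence
$[a^\bullet,b]=[b^\bullet,-a]=[b^\bullet,a]$, which is \eqref{recip}.
\end{proof}

\subsection{Lifting to the Steinberg group}
A matrix $M=\smat rstu$ of determinant $1$ has the following lifts to the
Steinberg group, defined when $s$, respectively $r$, is a unit:
$$\sigma(M)=x_{21}(u/s)\,w(s)\,x_{21}(r/s),\qquad
\tau(M)=x_{21}(t/r)\,h(r)\,x_{12}(s/r).$$
If both are defined, then
\begin{equation}\label{two}
\tau(M)=\{r,-s\}\,\sigma(M).
\end{equation}
To see this, substitute $x_{12}(y)=x_{21}(y^{-1})w(y)x_{21}(y^{-1})$ with
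$y=s/r$ in $\tau(M)$. Then use $h(r)x_{21}(p)=x_{21}(pr^{-2})h(r)$,
$h(r)w(y)=\{r,y\}w(ry)$ and $\{r,s/r\}=\{r,-s\}$.

\begin{lm}\label{univ}
There are $n_2$ and $C_2$ such that, for every $m\ge1$, some product $y_m$ of at
most $C_2$ generators $x_{ij}(r)$, $r\in\Lambda$, $i,j\le n_2$, satisfies
$$\{a,b\}^m=\sigma(P_m)^{-1}\,y_m\,\sigma(Q_m)\quad\text{in }\St(\Lambda[1/ab]).$$
\end{lm}

\begin{proof}
Lift the product from Lemma~\ref{menn} to a word $y_m$ in $\St(\Lambda)$, and put
$$\delta=\{a,b\}^{-m}\sigma(P_m)^{-1}y_m\,\sigma(Q_m)\in\K_2(\Lambda[1/ab]).$$
We have $\Lambda[1/ab]=\ZZ[a^{\pm1},b^{\pm1},c]$. By the fundamental theorem of
$\K$-theory for regular rings \cite[V.6.3]{W},
$$\delta=\{a,b\}^{j}\{-1,a\}^{j_1}\{-1,b\}^{j_2}\{-1,-1\}^{j_3}$$
for some integers $j,j_1,j_2,j_3$.

The localisation $O$ of $\Lambda$ at the prime ideal $(b)$ is a discrete
valuation ring with residue field $\QQ(a,c)$, and $a\in O^*$. By \eqref{two}, in
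the Steinberg group of its fraction field
$$\delta=\{a,-1\}^m\,\tau(P_m)^{-1}y_m\,\sigma(Q_m).$$
All factors on the right are defined over $O$. So $\delta$ comes from $\K_2(O)$
and has trivial tame symbol at $(b)$. This gives $j=0$ and $2\mid j_2$. In the
same way, the equality
$$\delta=\{-1,b\}^m\,\sigma(P_m)^{-1}y_m\,\tau(Q_m)$$
shows that the tame symbol at $(a)$ is trivial, and so $2\mid j_1$.

Thus $\delta$ is $1$ or $\{-1,-1\}$. In the second case we multiply $y_m$ by a
fixed word over $\ZZ$ representing $\{-1,-1\}$.
\end{proof}

\begin{lm}\label{key}
Let $R$ be any domain with fraction field $F$. Let $a,b\in R$ be non-zero and
comaximal, and let $m\ge1$ be such that $a^m\equiv1\pmod b$ and
$b^m\equiv1\pmod a$. Then $\{a,b\}^m\in\K_2(F)$ is the image of an element of
$\K_2(\A_{n_2-1},R)$ of length at most $C_2+6$.
\end{lm}

\begin{proof}
Choose $c,d\in R$ with $ad-bc=1$ and specialise the identity of
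Lemma~\ref{univ}. Both $P_m$ and $Q_m$ become matrices $M\in\SL(2,R)$ whose
first row is $(1+ks,s)$ with $k\in R$ and $s\ne0$. For such $M$ the matrix
$M'=M\smat10{-k}1$ has the form $\smat1s{t'}u$. By \eqref{two},
$$\sigma(M)=\sigma(M')x_{21}(k)=\tau(M')x_{21}(k)=x_{21}(t')x_{12}(s)x_{21}(k).$$
So $\{a,b\}^m$ is the image of a word over $R$ of length at most $C_2+6$. The
matrix of this word is trivial, because it is trivial over $F$.
\end{proof}

\section{$\K_2$ of arithmetic rings: proof of Theorem C}

In this section $R$ is the Dedekind ring of arithmetic type defined by $F$
and $S$.

\subsection{Hilbert symbols}
For a non-complex place $v$ let $\mu_v$ be the group of roots of unity in $F_v$,
let $m_v=|\mu_v|$, and let $\lambda_v\colon\K_2(F)\to\mu_v$,
$\{a,b\}\mapsto(a,b)_v$, be the Hilbert symbol of order $m_v$. Let $m_F$ be the
number of roots of unity in $F$. We recall the following facts, see
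\cite[\S\S15--16]{Mil}.

\smallskip
$\bullet$ At a finite place $\lambda_v$ determines the tame symbol. The two
coincide, up to an identification $\mu_v\cong k_v^*$, if $m_v$ is prime to the
characteristic of $k_v$. We then call $v$ {\it tame\/}. Almost all places are
tame.

\smallskip
$\bullet$ For $z\in\K_2(F)$ almost all $\lambda_v(z)$ are trivial, and
$\prod_v\lambda_v(z)^{m_v/m_F}=1$.

\smallskip
$\bullet$ If $\pi$ is a uniformiser at $v$, then $(\pi,O_v^*)_v=\mu_v$, since
$F_v(\pi^{1/m_v})/F_v$ is totally ramified of degree $m_v$. If $v$ is real, then
$(-1,F_v^*)_v=\mu_v$.

\smallskip
We use class field theory in the following form. Let $T\supseteq S$ be a finite
set of places and let $n\ge1$ be invertible in $F$. Put
$$V_v=(F_v^*)^n\ \ (v\in S),\qquad V_v=(O_v^*)^n\ \ (v\in T\setminus S),\qquad
V_v=O_v^*\ \ (v\notin T).$$
As $S\neq\varnothing$, the open subgroup $F^*\prod_vV_v$ of the idele group has
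finite index. Let $H_{T,n}$ be its class field and $\Art$ the Artin map. Let
$\xi$ be an idele supported on $T$. Suppose that a place $\fq\notin T$ has
Frobenius $\Art(\xi)^{-1}$ in $H_{T,n}$. Then there is $b\in F^*$ such that
\begin{equation}\label{dir}
b\in\xi_vV_v\ \ (v\in T),\qquad\mathrm{ord}_\fq\,b=1,\qquad
b\in O_v^*\ \ (v\notin T\cup\{\fq\}).
\end{equation}

\begin{lm}\label{hilb}
For every $z\in\K_2(F)$ there are non-zero comaximal $a,b\in R$, generating
squarefree ideals, and $m\ge1$, such that
$\lambda_v(\{a,b\}^m)=\lambda_v(z)$ for all non-complex $v$.
\end{lm}

\begin{proof}
{\it Choice of $a$.} Let $T_0\supseteq S$ be a finite set containing all finite
places that are not tame and all places with $\lambda_v(z)\ne1$. Let $n_0$ be
the product of the $m_v$ over the non-complex $v\in T_0$. Apply \eqref{dir} to
$T_0$, $n_0$ and an idele whose components are uniformisers at the finite places
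of $T_0$ and $-1$ at the real places. By the Chebotarev theorem we can do this
with an auxiliary place $\fp\notin T_0$ not dividing $n_0$. Call the resulting
element $a$, and put
$$T=T_0\cup\{\fp\},\qquad n=n_0m_\fp,\qquad H=H_{T,n}.$$
Then $a\in R$, the ideal $aR$ is the product of the primes in $T\setminus S$, and
$\fp\nmid n$. By the third fact above there is an idele $\xi$ supported on $T$,
with unit components at finite places, such that $(a,\xi_v)_v=\lambda_v(z)$ for
all non-complex $v\in T$.

{\it A radical tower.} Choose compatible roots $a_k=a^{1/n^k}$ and let $E$ be the
union of the fields $F(a_k)$. By Eisenstein's criterion $[F(a_k):F]=n^k$, and
$E/F$ is totally ramified at $\fp$. The fields $F(\mu_{n^k})$ are unramified at
$\fp$, so they meet $E$ in $F$.

Let $E'\subseteq F(a_k)$ be a Galois extension of $F$ of degree $e$. The norm of
$a_k$ from $F(a_k)$ to $E'$ equals $\zeta a_k^{n^k/e}$ with
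$\zeta\in\mu_{n^k}\cap E\subset F$. So $E'$ is generated by an $e$-th root of
$a$. Being Galois, it contains $\mu_e$, whence $\mu_e\subset F$ and $e\mid m_F$.
It follows that
$$H\cap E\subseteq F(a^{1/m_F}).$$
The Artin symbol of $\xi$ multiplies $a^{1/m_F}$ by
$$\prod_{v\in T}(a,\xi_v)_v^{\pm m_v/m_F}=\prod_v\lambda_v(z)^{\pm m_v/m_F}=1 .$$
Hence it is trivial on $H\cap E$. The elements $\sigma\in\Gal(F^{\rm sep}/E)$
with $\sigma|_H=\Art(\xi)^{-1}$ therefore form a non-empty open set.

For each prime $p\mid n$, the $p$-adic cyclotomic character $\chi_p$ has infinite
image on $\Gal(F^{\rm sep}/E)$, since $E\cap F(\mu_{p^\infty})=F$. So its kernel
has measure zero. Consequently we can choose $\sigma$ in our open set, and
$k\ge1$, so that $\chi_p(\sigma)\not\equiv1\pmod{p^k}$ for all $p\mid n$.

{\it Choice of $b$ and $m$.} The field $\Omega=H(\mu_{n^k},a_k)$ is a finite
Galois extension of $F$. Choose a place $\fq\notin T$, not dividing $n$ and
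unramified in $\Omega$, such that some place of $\Omega$ above it has Frobenius
$\sigma|_\Omega$. Since $\sigma$ fixes $a_k$, the residue of $a$ is an $n^k$-th
power in $k_\fq^*$. By the choice of $k$, the order of $k_\fq^*$ is not divisible
by $p^k$ for any $p\mid n$. Hence the order $e$ of $a$ in $k_\fq^*$ is prime
to $n$.

Now take $b$ as in \eqref{dir}. Then $bR=\fq$, so $a$ and $b$ are comaximal. The
symbol $(a,b)_v$ equals $\lambda_v(z)$ for $v\in T$, has order $e$ for $v=\fq$,
and is trivial elsewhere. Any $m\ge1$ with $m\equiv1\pmod n$ and
$m\equiv0\pmod e$ has the required property.
\end{proof}

\subsection{The wild kernel}
Let $\cW\subseteq\K_2(F)$ be the common kernel of all $\lambda_v$. By
Lemma~\ref{known} it is contained in $\K_2(R)$. By Garland \cite{Gar} and
Bass--Tate \cite[Theorem~II.2.1]{BT} it is finite, and its order is invertible
in $F$. The next lemma is a well-known consequence of Tate's work, and we recall
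the argument.

\begin{lm}\label{wild}
Let $z\in\cW$. Then $z$ is a square in $\K_2(F)$, and $z^2$ is an $n$-th power in
$\K_2(F)$ for every $n$ invertible in $F$.
\end{lm}

\begin{proof}
We may assume that $n$ is a prime power. By \cite{Tate}, the Galois symbol embeds
$\K_2(F)/\K_2(F)^n$ in $H^2(F,\mu_n^{\otimes2})$. The kernel of the Hilbert
symbol on $\K_2(F_v)$ is divisible by Moore's theorem \cite[Appendix]{Mil}, and
so is $\K_2(\mathbb C)$. Thus the class of $z$ is locally trivial everywhere.

By Poitou--Tate duality \cite[Chapter~VIII]{NSW}, the group of locally trivial
classes in $H^2(F,\mu_n^{\otimes2})$ is dual to the group of locally trivial
classes in $H^1(F,M)$, where $M=\mathrm{Hom}(\mu_n^{\otimes2},\mu_n)$ is cyclic
of order $n$. The latter group vanishes if the Galois group acts on $M$ through
a cyclic quotient. Indeed, by the Chebotarev theorem a locally trivial class is
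inflated from that quotient, and the quotient is a decomposition group.

This applies when $n$ is odd or $n=2$. For the other powers of $2$ it applies
over $F(\sqrt{-1})$, so the group in question is killed by $2$. Finally, in
characteristic $2$ the group $\cW$ has odd order, so $z$ is a square there too.
\end{proof}

\subsection{Proof of Theorem C}
Call $\{a,b\}^m$ {\it special\/} if $a,b\in R$ are non-zero, comaximal and
generate squarefree ideals, and $m\ge1$. Positive powers of special elements are
special. Lemma~\ref{hilb} says that every element of $\K_2(F)$ is a special
element times an element of $\cW$.

Let $z\in\K_2(R)$. Write $z=s_1z_1$ with $s_1$ special and $z_1\in\cW$. By
Lemma~\ref{wild} we have $z_1=(s_2z_2)^2$ with $s_2$ special and $z_2\in\cW$. By
the same lemma with $n=|\cW|$ we have $z_2^2=(s_3z_3)^n=s_3^n$ with $s_3$ special
and $z_3\in\cW$. Thus
$$z=s_1\cdot s_2^2\cdot s_3^n .$$
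The last two factors lie in $\cW$, so all three lie in $\K_2(R)$. If a special
element $\{a,b\}^m$ lies in $\K_2(R)$, then the triviality of its tame symbols
means that $a^m\equiv1\pmod b$ and $b^m\equiv1\pmod a$. This proves part~1).

By Lemmas~\ref{key} and~\ref{known}, $z$ is therefore the image of an element of
$\K_2(\A_{n_2-1},R)$ of length at most $3(C_2+6)$. Suppose that part~2) fails.
Then for each $i\ge1$ there are a ring $R_i$ and $z_i\in\K_2(R_i)$ which is not
the image of any element of $\K_2(\A_2,R_i)$ of length $\le i$. Insert generators
with zero parameters in the bounded words representing the $z_i$, so that all
these words involve the same sequence of roots. Together they define an element
of $\K_2(B)$, where $B=\prod_iR_i$, which projects to each $z_i$. By
Lemma~\ref{stab} it comes from an element of $\K_2(\A_2,B)$, of some length $C$.
Projecting to $R_i$ with $i\ge C$ gives a contradiction. \qed

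\section{Comparison theorems for multiply laced root systems}

\subsection{The root system $\B_3$}
The roots of $\B_3$ are $\pm\e_i$ and $\pm\e_i\pm\e_j$. Let $\D_3$ be the set of
long roots, and $\B_2$ the set of roots orthogonal to $\e_1$.

\begin{lm}\label{B3}
For any ring $R$ we have $Z(\B_2)\subseteq Z(\D_3)$ in $\St(\B_3,R)$.
\end{lm}

\begin{proof}
Let $U$ be generated by the $X_\gamma$ with $(\gamma,\e_1)>0$. It is normalised
by $H(\B_2)$. Put $c=x_{-\e_1}(1)$ and $H'=cH(\D_3)c^{-1}$. For a short root
$\gamma\in\B_2$ we have
$$c\,x_{\gamma+\e_1}(t)\,c^{-1}=x_\gamma(\pm t)\,x_{\gamma-\e_1}(\pm t)\,x_{\gamma+\e_1}(t),$$
where the three factors commute. The element $c$ centralises $X_{\gamma-\e_1}$
and the long root subgroups of $\B_2$. So for each generator $y$ of $H(\B_2)$ the
coset $yU$ meets $H'$. The same is then true for every $y\in H(\B_2)$.

Let $z\in Z(\B_2)$, and choose $u\in U$ with $zu\in H'$. Since $z$ is central,
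$z\cdot c^{-1}uc\in H(\D_3)$. It remains to show that $u=1$.

Consider the spin module, with weights $\frac12(\pm1,\pm1,\pm1)$. Grade it by the
parity of the number of minus signs. The group $H(\D_3)$ preserves this grading,
hence so does $c^{-1}uc$. Split the module as $V_+\oplus V_-$ according to the
sign of the first coordinate. In block form
$$u=\mat1X01,\qquad c=\mat10E1,\qquad c^{-1}uc=\mat{1+XE}{X}{-EXE}{1-EX},$$
where $E\colon V_+\to V_-$ is bijective and reverses parity. Thus both $X$ and
$XE$ preserve parity. But then $XE$ also reverses it, so $XE=0$ and $X=0$. The
parameters of $u$ occur, up to sign, among the entries of $X$. Hence $u=1$.
\end{proof}

\subsection{The root system $\F_4$}
In the rest of this section $R$ is a Dedekind ring of arithmetic type,
$\St=\St(\F_4,R)$ and $K=\K_2(\F_4,R)$. The long roots are $\pm\e_i\pm\e_j$. The
short roots are $\pm\e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. For a short root
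$\mu$, the roots orthogonal to it form a subsystem $\mu^\perp$ of type $\B_3$.
The group $Z'=Z(\mu^\perp)$ does not depend on $\mu$. Our aim is to show that
$Z'$ contains the image of $\K_2$ of a short $\A_2$. We do this by constructing
equivariant sections of a covering with group $K/Z'$.

Let $V$ be the Weyl module of rank $26$ over $R$. Its non-zero weights are the
short roots, each with multiplicity one. Let $e_\mu$ be the corresponding basis
vectors, whose signs may be chosen freely, and let $\ell_\mu$ be the coordinate
functions. If $(\gamma,\mu)\ge0$, then $X_\gamma$ fixes $e_\mu$ and
$\ell_{-\mu}$. If $(\gamma,\mu)<0$ and $\gamma\ne-\mu$, then
$x_\gamma(t)e_\mu=e_\mu\pm te_{\mu+\gamma}$. All vectors $\pm e_\mu$ lie in one
$\St$-orbit $\cO$. Put
$$U_\mu=\langle X_\gamma\mid(\gamma,\mu)<0\rangle,\qquad
P_\mu=\langle X_\gamma\mid(\gamma,\mu)\ge0\rangle=U_{-\mu}H(\mu^\perp).$$

By the Chevalley--Matsumoto decomposition \cite{Mat,St78}, and since
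$\G(\B_3,R)$ is generated by root unipotents, every $g\in\St$ with
$\ell_\mu(ge_\mu)=1$ lies in $U_\mu H(\mu^\perp)U_{-\mu}K$. Over $F$, the lines
spanned by $e_\mu$ and $\ell_\mu$ have opposite parabolic subgroups as their
stabilisers. This gives two facts.

\smallskip
$\bullet$ $U_\mu$ acts simply transitively on $\{v\in\cO\mid\ell_\mu(v)=1\}$.

\smallskip
$\bullet$ The stabilisers of $e_\mu$ and $\ell_\mu$ in $\St$ are $P_\mu K$ and
$P_{-\mu}K$, respectively.

\smallskip
Consider the map $\St/P_{\e_1}\to\cO$, $gP_{\e_1}\mapsto ge_{\e_1}$. Since
$P_{\e_1}\cap K=Z'$, the abelian group $K/Z'$ acts simply transitively on its
fibres, and this action commutes with $\St$. The group $P_\mu$ fixes the fibre
over $e_\mu$ pointwise.

For a covector of the form $\ell=\ell_\mu\circ g^{-1}$, $g\in\St$, put
$$\cO_\ell=\{v\in\cO\mid\ell(v)=1\},\qquad P^\ell=gP_{-\mu}g^{-1}.$$
By the second fact and the centrality of $K$, the group $P^\ell$ depends only on
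$\ell$. An {\it $\ell$-section\/} is a $P^\ell$-equivariant section of our map
over $\cO_\ell$. The group $P_{-\mu}$ is transitive on $\cO_{\ell_\mu}$, and the
stabiliser of $e_\mu$ in it is $H(\mu^\perp)\subset P_\mu$. Hence $\ell$-sections
exist and form a single $K/Z'$-orbit.

Call $\ell$ and $\ell'$ {\it compatible\/} if the ratio of an $\ell$-section and
an $\ell'$-section is a constant function $\cO_\ell\cap\cO_{\ell'}\to K/Z'$.
This relation is invariant under $\St$.

\begin{lm}\label{compat}
If $\mu,\nu$ are short roots with $(\mu,\nu)=\frac12$ or $(\mu,\nu)=0$, then
$\ell_\mu$ and $\ell_\nu$ are compatible.
\end{lm}

\begin{proof}
The ratio $\rho$ of two sections is invariant under every $X_\gamma$ with
$(\gamma,\mu)\le0$ and $(\gamma,\nu)\le0$. Write a point of the common domain as
$ue_\mu$ with $u\in U_\mu$, and put the factors of this kind first in $u$. We see
that it suffices to consider points in $H(\Sigma)e_\mu$, where
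$$\Sigma=\{\gamma\mid(\gamma,\mu)<0<(\gamma,\nu)\}.$$

If $(\mu,\nu)=\frac12$, we may take $\mu=\e_1$ and $\nu=\frac12(1,1,1,1)$. Then
$\Sigma=\{\nu-\mu\}$, and the only point to consider is $e_\mu+e_\nu$.

If $(\mu,\nu)=0$, we may take $\mu=\e_1$ and $\nu=\e_2$. Then $\Sigma$ consists
of $\e_2-\e_1$ and $\frac12(-1,1,\pm1,\pm1)$. The points to consider have the
form
$$v=v_0+y,\qquad v_0=e_\mu+e_\nu,$$
where $y$ is a combination of the four $e_\lambda$ with
$\lambda=\frac12(1,1,\pm1,\pm1)$. The roots orthogonal to both $\mu$ and $\nu$
form a system $\B_2=\C_2$. The corresponding subgroup fixes $v_0$, preserves
$\rho$, and acts on $y\in R^4$ as $\Sp(4,R)$.

Every $y\in R^4$ lies in a free Lagrangian summand. Indeed, let $L$ be a summand
of rank one containing $y$. The module $L^\perp/L$ has rank two and trivial
determinant, so it has a summand isomorphic to $L^{-1}$. The preimage of this
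summand is Lagrangian and isomorphic to $L\oplus L^{-1}\cong R^2$. Since
$\Sp(4,R)$ is transitive on free Lagrangian summands, we may assume that
$$y\in Re_{\lambda_+}+Re_{\lambda_-},\qquad\lambda_\pm=\tfrac12(1,1,1,\pm1).$$
Then $v=gv_0=g'v_0$ for some
$$g\in X_{\lambda_+-\mu}X_{\lambda_--\mu}\subset P_{-\mu},\qquad
g'\in X_{\lambda_+-\nu}X_{\lambda_--\nu}\subset P_{-\nu}.$$

Write $v_0=xe_\mu$ with $x\in X_{\nu-\mu}$. The element $u=x^{-1}g^{-1}g'x$ fixes
$e_\mu$ and lies in the unipotent group generated by the $X_\gamma$ with
$(\gamma,\e_3)>0$. Reordering its factors, we get $u=u_1u_2$ with $u_1\in U_\mu$
and $u_2\in P_\mu$. Then $u_1e_\mu=e_\mu$, so $u_1=1$. Thus $u$ fixes the fibre
over $e_\mu$ pointwise, which means that $g$ and $g'$ agree on the fibre over
$v_0$. Hence $\rho(v)=\rho(v_0)$.
\end{proof}

\begin{lm}\label{F4}
Let $\Delta=\{\pm\e_4,\ \pm\frac12(1,1,1,\pm1)\}$. Then $Z(\Delta)\subseteq Z'$.
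\end{lm}

\begin{proof}
The long roots $\e_i-\e_j$, $1\le i\ne j\le3$, form a system $\Delta'$ of type
$\A_2$ orthogonal to $\Delta$. The groups $H(\Delta)$ and $H(\Delta')$ commute.
The weights of $V$ congruent to $\e_1$ modulo $\ZZ\Delta+\ZZ\Delta'$ are
$$\mu_{1j}=\e_j,\qquad\mu_{2j}=\e_j-\tfrac12(1,1,1,-1),\qquad
\mu_{3j}=\e_j-\tfrac12(1,1,1,1),$$
where $j=1,2,3$. Their weight vectors span a direct summand of $V$ for the action
of $H(\Delta)H(\Delta')$, and this summand is the tensor product of two
three-dimensional minuscule modules. Let $M(v)$ be the $3\times3$ matrix with
entries $\ell_{\mu_{ij}}(v)$. With a suitable choice of signs we obtain
homomorphisms $\varphi,\psi$ of $\St(\A_2,R)$ onto $H(\Delta)$ and $H(\Delta')$,
taking generators to generators, such that
$$M(\varphi(g)v)=\bar g\,M(v),\qquad M(\psi(g)v)=M(v)\,\bar g^{-1}.$$

Put $\lambda=\frac12(1,1,-1,-1)$, $\lambda'=\frac12(1,1,1,-1)$, and
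$$q=x_{\e_4-\e_1}(1)\,x_{-\e_1-\e_2}(1)\,x_{\lambda-\e_1}(1)\,x_{\lambda'-\e_1}(1)\,e_{\e_1}\in\cO .$$
The two factors on the right produce $e_{\e_1}\pm e_\lambda\pm e_{\lambda'}$.
Hence $q$ has coordinates $\pm1$ at the nine weights
$$\e_1=\mu_{11},\ \e_4,\ -\e_2;\qquad
\lambda,\ \mu_{22},\ -\tfrac12(1,1,1,1);\qquad
\lambda',\ -\mu_{31},\ \mu_{33},$$
and no other non-zero coordinates. So $M(q)$ is diagonal with entries $\pm1$.
Changing the signs of columns, and adjusting $\psi$ accordingly, we may assume
that $M(q)=1$. The set $Y=\{v\in\cO\mid M(v)=1\}$ is therefore non-empty. It is
stable under the homomorphism $\delta(g)=\varphi(g)\psi(g)$.

Let $f_1,f_2,f_3$ be the standard basis of $\ZZ^3$. For a primitive column $f$
let $\ell_{i,f}(v)$ be the $i$-th entry of $M(v)f$. Take $i\ne j$ and
$f=f_i+f_j$. The four covectors
$$\ell_{\mu_{ii}}=\ell_{i,f_i},\qquad\ell_{i,f},\qquad\ell_{j,f},\qquad
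\ell_{j,f_j}=\ell_{\mu_{jj}}$$
are equal to $1$ on $Y$. The three consecutive pairs are translates under
$H(\Delta')$ of $(\ell_{\mu_{i1}},\ell_{\mu_{i2}})$,
$(\ell_{\mu_{i1}},\ell_{\mu_{j1}})$ and $(\ell_{\mu_{j1}},\ell_{\mu_{j2}})$. The
inner products of these pairs of weights are $0$, $\frac12$ and $0$. By
Lemma~\ref{compat}, there is a section $s$ over $Y$ which is the restriction of
an $\ell_{\mu_{kk}}$-section for each $k=1,2,3$.

If $\{i,j,k\}=\{1,2,3\}$, then $\delta(x_{ij}(t))$ is a product of two generators
whose roots are orthogonal to $\mu_{kk}$. It therefore lies in $P_{-\mu_{kk}}$
and commutes with $s$. So $s$ is equivariant under all of $\delta(\St(\A_2,R))$.
For $z\in\K_2(\A_2,R)$ it follows that the element $\delta(z)\in K$ fixes $s(q)$,
that is, $\delta(z)\in Z'$. Also $\psi(z)\in Z'$, because
$\Delta'\subset\e_4^\perp$. Hence $\varphi(z)\in Z'$. The elements $\varphi(z)$
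exhaust $Z(\Delta)$.
\end{proof}

\section{Uniform bounded generation: proof of Theorem A}

\subsection{Rank reduction modulo the centre}
The following is Tavgen's argument \cite{Tav}, carried out in the Steinberg
group.

\begin{lm}\label{tavgen}
Let $\Delta_1,\dots,\Delta_t$ be standard subsystems of $\Phi$ whose union
contains $\Pi$. Let $Z$ be a central subgroup of $\St(\Phi,R)$ containing all
$Z(\Delta_i)$. Suppose that, for each $i$, every element of
$H(\Delta_i)/Z(\Delta_i)$ is a product of at most $L$ generators $x_\gamma(r)$
with $\gamma\in\Delta_i$. Then $\St(\Phi,R)=(U^+U^-)^LZ$.
\end{lm}

\begin{proof}
Let $\Delta=\Delta_i$. Put $U_0^\pm=H(\Phi^\pm\cap\Delta)$ and
$U_1^\pm=H(\Phi^\pm\setminus\Delta)$. Then $U^\pm=U_0^\pm U_1^\pm$, and
$H(\Delta)$ normalises $U_1^\pm$. Therefore
$$(U^+U^-)^LZ=(U_0^+U_0^-)^L\,Z\,(U_1^+U_1^-)^L=H(\Delta)\,Z\,(U_1^+U_1^-)^L .$$
So this set is stable under left multiplication by each $H(\Delta_i)$. These
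subgroups generate $\St(\Phi,R)$.
\end{proof}

\subsection{Proof of Theorem A}
Let $L$ be the larger of the constants $L(\A_2)$ and $L(\C_2)$ of
Lemma~\ref{known}, and let $C$ be the constant of Theorem~\ref{C}. Note that an
element of length $k$ lies in $(U^+U^-)^k$.

\smallskip
$\bullet$ Let $\Phi=\A_2$ with $R^*$ infinite. By Lemma~\ref{known} and
Theorem~\ref{C}, the elements of $\K_2(\A_2,R)$ have length $\le C$. Hence the
width of $\St(\A_2,R)$ is at most $L+C$.

\smallskip
$\bullet$ Let $\Phi$ be simply laced of rank $\ge3$, or $\Phi=\B_l$ with
$l\ge3$. Choose a subsystem $\Delta_0$ of type $\A_3$: a standard one in the
first case, and $\D_3\subset\B_3\subseteq\B_l$ in the second. Put
$Z=Z(\Delta_0)$. By Lemma~\ref{stab} and Theorem~\ref{C}, all elements of $Z$
have length $\le C$.

Cover $\Pi$ by the standard irreducible subsystems $\Delta$ of rank two. If
$\Delta$ is a long $\A_2$, then it is $W$-conjugate to a subsystem of
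$\Delta_0$, and so $Z(\Delta)\subseteq Z$. If $\Delta=\B_2$, then
$Z(\Delta)\subseteq Z$ by Lemma~\ref{B3}. Now Lemmas~\ref{known}
and~\ref{tavgen} give
$$\St(\Phi,R)=(U^+U^-)^LZ=(U^+U^-)^{L+C}.$$

\smallskip
$\bullet$ Let $\Phi=\F_4$. Cover $\Pi$ by the long and the short standard
subsystems of type $\A_2$. The long one lies in the standard subsystem $\B_3$,
and $Z(\B_3)=Z'$. The short one is $W$-conjugate to the subsystem $\Delta$ of
Lemma~\ref{F4}. So Lemma~\ref{tavgen} applies with $Z=Z'$. By the previous case,
$Z'\subseteq(U^+U^-)^{L+C}$.

\smallskip
In all cases we can take $N=2L+C$. Every element of $U^\pm$ has length at most
$|\Phi|/2$, so the width is at most $N|\Phi|$. \qed

\section{The symplectic case: proof of Theorem B}

\subsection{Fields with a real place}

\begin{lm}\label{real}
Let $R$ be a subring of $\RR$, let $l\ge2$, and let $\alpha\in\C_l$ be a long
root. Put $w=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$. Then $w^k$ has length at
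least $k/(2l)$ in $\St(\C_l,R)$, for every $k\ge1$.
\end{lm}

\begin{proof}
For $g=\smat ABCD\in\Sp(2l,\RR)$ and $\tau$ in the Siegel upper half-space, put
$j(g,\tau)=\det(C\tau+D)\neq0$. Consider the pairs $(g,\phi)$, where $\phi$ is a
continuous branch of $\arg j(g,\cdot)$. With the product
$$(g,\phi)(g',\phi')=(gg',\,\phi\circ g'+\phi')$$
they form a covering group of $\Sp(2l,\RR)$. The root subgroups lift to
one-parameter subgroups of it. These lifts satisfy the Steinberg relations: each
relator depends continuously on its parameters, lies in the discrete kernel, and
is trivial when the parameters vanish. So each $g\in\St(\C_l,R)$ determines a
function $\phi_g$.

For a root $\gamma$ and fixed $\tau$, the function $j(x_\gamma(t),\tau)$ is a
polynomial in $t$ of degree $\le l$. It has no real zeros and equals $1$ at
$t=0$. The argument of each linear factor varies by less than $\pi$ along $\RR$.
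Thus $|\phi_g|\le l\pi$ for a generator $g$, and $|\phi_g|\le ml\pi$ for $g$ of
length $m$.

We may take $\alpha=2\e_1$. Then $\bar w$ fixes the point $\tau_0=i\cdot1_l$.
The generator $x_\alpha(1)$ has $\phi=0$, and
$j(x_{-\alpha}(t),\tau)=1+t\tau_{11}$. This gives $\phi_w(\tau_0)=-\pi/2$. Hence
$\phi_{w^k}(\tau_0)=-k\pi/2$, and the claim follows.
\end{proof}

\subsection{Finiteness of $\K_2$}

\begin{lm}\label{finite}
Let $R$ be a Dedekind ring of arithmetic type, and let $\Phi$ be reduced and
irreducible of rank $l\ge3$. If $\Phi=\C_l$, assume that $F$ has no real places.
Then $\K_2(\Phi,R)$ is a finite central subgroup of $\St(\Phi,R)$.
\end{lm}

\begin{proof}
Put $\Gamma=\G(\Phi,R)$. The group $\St(\Phi,R)$ is perfect, as one sees from the
commutator formula. By Lemmas~\ref{central} and~\ref{known} it is a central
extension of $\Gamma$. So $\K_2(\Phi,R)$ is a quotient of $H_2(\Gamma,\ZZ)$.

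The group $\Gamma$ is finitely presented. In the number case this is in
\cite{BS}. In the function case $\Gamma$ is of type $F_{l|S|-1}$ by \cite{BKW},
and $l|S|\ge3$. Thus $H_2(\Gamma,\ZZ)$ is finitely generated, and it remains to
show that $H_2(\Gamma,\QQ)=0$.

In the function case Harder \cite{Har} proved that $H^i(\Gamma,\QQ)=0$ for
$0<i<l|S|$, which suffices.

In the number case we show that $H_1(\Gamma',\QQ)=H_2(\Gamma',\QQ)=0$ for every
$S$-congruence subgroup $\Gamma'$ of $\G(\Phi,F)$. We use induction on the number
of finite places in $S$.

If there are none, $\Gamma'$ is an irreducible lattice in
$G_\infty=\G(\Phi,F\otimes\RR)$. This is a connected semisimple Lie group with
finite centre, without compact factors, and of real rank $\ge3$. For such
lattices the restriction map from continuous cohomology
$H^i_c(G_\infty,\mathbb C)\to H^i(\Gamma',\mathbb C)$ is bijective for $i$ less
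than the real rank. This is a theorem of Bader and Sauer \cite{BaSa}; for
congruence subgroups see also Li and Sun \cite[Theorem~1.8]{LS}. The group
$H^1_c(G_\infty,\mathbb C)$ vanishes, and so does $H^2_c(G_\infty,\mathbb C)$
unless $G_\infty$ has a factor of Hermitian type. Among complex and split real
simple groups of rank $\ge3$, only $\Sp(2l,\RR)$ is Hermitian, and it is
excluded.

Now let $v\in S$ be finite. By strong approximation $\Gamma'$ is dense in
$\G(\Phi,F_v)$. So it acts on the contractible Bruhat--Tits building of this
group with a chamber as a strict fundamental domain. The stabilisers of the faces
are $(S\setminus\{v\})$-congruence subgroups, and their rational $H_1$ and $H_2$
vanish by induction. The spectral sequence of the action then shows that, for
$i=1,2$, the group $H_i(\Gamma',\QQ)$ is the $i$-th homology of a simplex, which
is zero.
\end{proof}

If $F$ has a real place, Lemma~\ref{real} shows that $\St(\C_l,R)$ has infinite
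width for all $l\ge2$. If it has none and $l\ge3$, then by Lemma~\ref{finite} the
lengths of the elements of $\K_2(\C_l,R)$ have a maximum. By Lemma~\ref{known},
the width of $\St(\C_l,R)$ exceeds this maximum by at most $L(\C_l)$. This proves
Theorem~\ref{B}. \qed

\section{Concluding remarks}

We end with one consequence and three questions.

\smallskip
$\bullet$ For $n\ge5$ we have $H_2(\SL(n,R),\ZZ)=\K_2(R)$, and each generator of
$\St(\A_2,R)$ is a commutator. So by Theorem~\ref{C} every class in
$H_2(\SL(n,R),\ZZ)$ is represented by a closed orientable surface of genus at
most $C$, whatever the order of $\K_2(R)$.

\smallskip
$\bullet$ Our constants are not explicit. We have used infinite products of
rings twice, and the bounds of \cite{KPV} are not explicit for imaginary
quadratic rings.

\begin{prob}
Find numerical values of $C$ and $N$.
\end{prob}

$\bullet$ In the symplectic case we have proved only that the width is finite.

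\begin{prob}
Is the width of $\St(\C_l,R)$, $l\ge3$, bounded independently of $R$ when $F$ has
no real places?
\end{prob}

$\bullet$ In rank two, Theorems~\ref{A} and~\ref{B} leave three cases undecided.

\begin{prob}
Decide bounded elementary generation for $\St(\mathsf G_2,R)$, for $\St(\C_2,R)$
when $F$ has no real places, and for $\St(\A_2,R)$ when $R^*$ is finite.
\end{prob}

\end{document}
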